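\documentclass{article}
\usepackage{amsfonts,amssymb,amsmath,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newcommand{\N}{\mathbb N}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\eps}{\varepsilon}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\section*{Undominated Experiments: Test Sufficiency and Bayes Sufficiency}

\begin{abstract}
A statistic is test sufficient if every power function of the experiment is the power function of a test based on that statistic. We prove that a test sufficient statistic generating a countably generated $\sigma$-field is sufficient in the sense of Halmos and Savage, with no assumption on the family of probability measures. This confirms a conjecture attributed to Blackwell. For arbitrary sub-$\sigma$-fields we show that test sufficiency is equivalent to the reproducibility of all decision rules with a standard Borel action space, and also to Bayes sufficiency for all finitely additive priors.

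The last section concerns countably additive priors, for which Bayes sufficiency is known to be weaker than sufficiency. We show that the two notions agree for continuous statistics of weakly continuous families with a $\sigma$-compact parameter space.

\vspace{2mm}
\noindent Keywords: Bayes sufficiency; Blackwell's conjecture; conditional expectations; finitely additive priors; martingales; power functions; sufficiency; test sufficiency; undominated experiments

\vspace{2mm}
\noindent 2020 Mathematics Subject Classification: Primary 62B05; Secondary 62B15; 62C10; 60A10
\end{abstract}

\section{Introduction}

We work with a fixed \emph{experiment}, that is, a measurable space $(X,\cA)$ together with a non-empty family $(P_\theta)_{\theta\in\Theta}$ of probability measures on it. Unless stated otherwise, $\Theta$ is merely a set. The family is never assumed to be dominated. A \emph{subfield} is a sub-$\sigma$-field of $\cA$. For a subfield $\cB$, a \emph{$\cB$-test} is a $\cB$-measurable function $X\to[0,1]$. An $\cA$-test $\varphi$ is simply called a \emph{test}, and $\theta\mapsto E_\theta\varphi$ is its \emph{power function}.

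A bounded measurable function $f$ has a \emph{common conditional expectation} given $\cB$ if one $\cB$-measurable function is a version of $E_\theta(f\,|\,\cB)$ for all $\theta$. If this holds for the indicator of every set in a subfield $\cA_0$, we call $\cB$ \emph{sufficient for $\cA_0$}. As in Halmos and Savage \cite{HS}, $\cB$ is \emph{sufficient} if it is sufficient for $\cA$. A statistic $T$ is said to have a property if the subfield $\sigma(T)$ has it.

\begin{definition}
A subfield $\cB$ is \emph{test sufficient} if for every test $\varphi$ there is a $\cB$-test $\psi$ with $E_\theta\psi=E_\theta\varphi$ for all $\theta\in\Theta$.
\end{definition}

A sufficient subfield is test sufficient, since one can take for $\psi$ a common conditional expectation of $\varphi$. The converse, for statistics on standard Borel spaces, is a conjecture attributed to Blackwell. For dominated families it follows from the work of Bahadur \cite{bahadur}; see also Pfanzagl \cite{pfanzagl}. Morimoto \cite{morimoto} and Brown \cite{brown} treated discrete families, and Kusama and Fujii \cite{KF} treated weakly dominated ones. Test sufficiency in undominated experiments is also studied in Ramamoorthi's thesis \cite{thesis}. Without domination it is known that a statistic between standard Borel spaces is sufficient if a single Markov kernel reproduces the law of the whole observation from it; see Sacksteder \cite{sacksteder} and Roy and Ramamoorthi \cite{RR}. Test sufficiency provides no such kernel, because $\psi$ need not depend on $\varphi$ in any regular way. As far as we know, the conjecture has remained open. We prove it in the following form.

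\begin{theorem}\label{main} {\bf (Blackwell's Conjecture)}
Every countably generated test sufficient subfield is sufficient. In particular, a statistic with values in a separable metric space is sufficient if and only if it is test sufficient.
\end{theorem}

The proof of Theorem \ref{main} is given in Section \ref{sec-test}. An example of Burkholder \cite{burkholder} shows that the countability assumption cannot simply be dropped.

\begin{example}\label{ex1} {\bf (Test Sufficient but Not Sufficient)}
Let $X=\R$ with its Borel sets and let $P_\theta=(\delta_\theta+\delta_{-\theta})/2$ for $\theta>0$. Fix a non-Borel set $S=-S$ and let $\cB$ consist of the Borel sets $B$ for which $B\setminus S$ is symmetric. Then $\cB$ contains a sufficient subfield and is therefore test sufficient. It is not sufficient.
\end{example}

Brown \cite{brown} proved that in the discrete setting a test sufficient subfield always contains a sufficient one. We obtain the same conclusion for every family on a countably generated space.

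\begin{theorem}\label{contain}
Let $\cA$ be countably generated. An arbitrary subfield is test sufficient if and only if it contains a countably generated sufficient subfield.
\end{theorem}

If neither $\cA$ nor $\cB$ is countably generated, even this weaker conclusion can fail.

\begin{example}\label{ex2} {\bf (No Sufficient Subfield Inside)}
Let $I$ be uncountable, $X=I\times\{1,2,3\}$ and $A=I\times\{1\}$. Let $\cB$ be the $\sigma$-field of countable and co-countable sets and let $\cA=\sigma(\cB\cup\{A\})$. Consider the measures $P_{i,j}=(\delta_{(i,1)}+\delta_{(i,j)})/2$ with $i\in I$ and $j\in\{2,3\}$. Then $\cB$ is test sufficient, but no subfield contained in $\cB$ is sufficient.
\end{example}

Both examples are verified at the end of Section \ref{sec-bayes}. Theorems \ref{main} and \ref{contain} are special cases of a characterisation that holds in every experiment. To state it, we need Kolmogorov's Bayesian notion of sufficiency \cite{kolmogorov} in a form that allows finitely additive priors.

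A \emph{prior} is a finitely additive probability $\pi$ on a $\sigma$-field $\cT$ in $\Theta$ for which all maps $\theta\mapsto P_\theta(A)$, $A\in\cA$, are measurable. The choice $\cT=\mathcal P(\Theta)$ is always available. Given $\pi$ and $H\in\cT$, we put
\[ \mu(u):=\int_\Theta E_\theta u\;d\pi(\theta),\qquad \mu_H(u):=\int_H E_\theta u\;d\pi(\theta) \]
for bounded measurable $u:X\to\R$.

\begin{definition}\label{def-bayes}
A test $w$ is an \emph{$\eps$-posterior} of $H$ if
\begin{equation}\label{eq-post} |\mu_H(u)-\mu(wu)|\le\eps\quad\mbox{for all tests }u. \end{equation}
A subfield $\cB$ is \emph{Bayes sufficient for $\pi$} if every $H\in\cT$ has a $\cB$-measurable $\eps$-posterior for every $\eps>0$.
\end{definition}

For countably additive $\pi$ this is Kolmogorov's requirement that all posterior probabilities have $\cB$-measurable versions; see Lemma \ref{lem-ca}.

\begin{theorem}\label{general}
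For any experiment and any subfield $\cB$ the following statements are equivalent.
\begin{itemize}
\item[a)] $\cB$ is test sufficient.
\item[b)] For all $H\subseteq\Theta$, $A\in\cA$ and $\eps>0$ there is a $\cB$-test $\psi$ with
\[ E_\theta\psi\ge P_\theta(A)-\eps\ \ \mbox{for }\theta\in H,\qquad E_\theta\psi\le P_\theta(A)+\eps\ \ \mbox{for }\theta\notin H. \]
\item[c)] For every test $\varphi$ there is a $\cB$-measurable function $v:X\to\R$ with $E_\theta v=E_\theta\varphi$ and $\operatorname{Var}_\theta v\le\operatorname{Var}_\theta\varphi$ for all $\theta$.
\item[d)] $\cB$ is Bayes sufficient for every prior.
\item[e)] For all countably generated subfields $\cA_0\subseteq\cA$ and $\cB_0\subseteq\cB$ there is a countably generated subfield $\cC$ with $\cB_0\subseteq\cC\subseteq\cB$ that is sufficient for $\cA_0$.
\item[f)] For every Markov kernel $\kappa$ from $(X,\cA)$ to a standard Borel space $D$ there is a Markov kernel $\kappa'$ from $(X,\cB)$ to $D$ with $E_\theta\,\kappa'(\cdot,U)=E_\theta\,\kappa(\cdot,U)$ for all $\theta$ and all Borel sets $U\subseteq D$.
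\end{itemize}
\end{theorem}

Thus a reduction of the data that loses nothing in problems with two actions loses nothing in any problem with a standard Borel action space. For countably generated $\cB$, statement e) just says that $\cB$ is sufficient. So c) gives a converse of the Rao--Blackwell theorem, and d) gives the following.

\begin{corollary}\label{cor-fa}
A countably generated subfield is sufficient if and only if it is Bayes sufficient for all finitely additive priors.
\end{corollary}

Countably additive priors are not enough here. Blackwell and Ramamoorthi \cite{BR} found, in a standard Borel setting, a statistic that is Bayes sufficient for all countably additive priors but not sufficient. Our last theorem shows that this cannot happen in a continuous parametric model.

\begin{theorem}\label{compact}
Let $X$ and $Y$ be separable metric spaces with their Borel $\sigma$-fields, let $T:X\to Y$ be measurable and let $\Theta$ be a $\sigma$-compact metric space. Suppose that the law of $x\mapsto(x,T(x))$ under $P_\theta$ is weakly continuous in $\theta$. Then $T$ is sufficient if and only if it is Bayes sufficient for all countably additive Borel priors.
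\end{theorem}

The continuity assumption holds, for instance, if $\theta\mapsto P_\theta$ is weakly continuous and $T$ is $P_\theta$-almost surely continuous for each $\theta$. Theorem \ref{compact} is proved in Section \ref{sec-bayes}, where we also explain why ``$\sigma$-compact'' cannot be replaced by ``Polish''.

All proofs follow one plan. We regard a $\cB$-test $g$ as a predictor of a given test $f$, with risk $E_\theta(f-g)^2$. In Section \ref{sec-tools} we show that, under Bayes sufficiency, two predictors can be combined into one whose risk is, uniformly in $\theta$, almost the minimum of their risks. This uses a standard device, the passage from priors to uniform bounds by a separation argument; compare Heath and Sudderth \cite{heath} and, for testing, Larsson, Ruf and Ramdas \cite{LRR}. The main new step is in Section \ref{sec-mart}. There we build one sequence of predictors which, under each $P_\theta$, stays within square summable distance of a martingale of conditional expectations, and hence converges almost surely.

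\section{Approximate Posteriors and Directed Risks}\label{sec-tools}

We begin with two routine lemmas.

\begin{lemma}\label{lem-mono}
Let $\cC$ be a subfield. The bounded measurable functions having a common conditional expectation given $\cC$ form a linear space that contains the constants and is closed under uniformly bounded pointwise limits of sequences. For a test, a common conditional expectation can be chosen to be a test.
\end{lemma}

\begin{proof}[\normalfont\bfseries Proof]
Linearity is clear. A common conditional expectation of $f$ may be truncated to $[\inf f,\sup f]$, which gives the last claim. Let $f_n\to f$ boundedly and let $k_n$ be truncated common conditional expectations of $f_n$. By conditional dominated convergence, $\limsup_n k_n$ is a version of $E_\theta(f\,|\,\cC)$ for each $\theta$.
\end{proof}

By the monotone class theorem, it follows that if the indicators of a field generating $\cA_0$ have common conditional expectations given $\cC$, then so do all bounded $\cA_0$-measurable functions.

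\begin{lemma}\label{lem-ca}
Let $\pi$ be a countably additive prior and $H\in\cT$. Regard $\mu$ and $\mu_H$ as measures on $\cA$ and let $w_0=d\mu_H/d\mu$ be the posterior probability of $H$. Then $H$ has $\cB$-measurable $\eps$-posteriors for all $\eps>0$ if and only if $w_0$ agrees $\mu$-almost everywhere with a $\cB$-test.
\end{lemma}

\begin{proof}[\normalfont\bfseries Proof]
Condition (\ref{eq-post}) follows from $\mu(|w-w_0|)\le\eps$. Conversely, it implies $\mu(|w-w_0|)\le2\eps$, as we see by taking for $u$ the indicators of $\{w<w_0\}$ and $\{w>w_0\}$. Finally, the $\cB$-tests form a closed subset of $L^1(\mu)$.
\end{proof}

Let $\cR\subseteq\cA$ be a field of sets. We write $G(\cR)$ for the set of tests that are measurable with respect to some finite field contained in $\cR$. If $w,g_0,g_1\in G(\cR)$, then $wg_1+(1-w)g_0\in G(\cR)$; in particular $G(\cR)$ is convex. For a given test $f$, the \emph{risk} of a test $g$ is the function
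\[ r_g:\Theta\to[0,1],\qquad r_g(\theta):=E_\theta(f-g)^2 . \]

\begin{definition}
Let $\emptyset\neq\Theta'\subseteq\Theta$. The test $f$ is \emph{$\cR$-directed on $\Theta'$} if for all $g_0,g_1\in G(\cR)$ and $\eps>0$ there is $g\in G(\cR)$ with
\[ r_g(\theta)\le\min(r_{g_0}(\theta),r_{g_1}(\theta))+\eps\quad\mbox{for all }\theta\in\Theta'. \]
\end{definition}

The next lemma proves this inequality on average under a prior, and the one after it makes the inequality uniform.

\begin{lemma}\label{lem-mix}
Let $\pi$ be a prior such that every $H\in\cT$ has an $\eps$-posterior in $G(\cR)$ for every $\eps>0$. Then for every test $f$ and all $g_0,g_1\in G(\cR)$,
\[ \inf_{g\in G(\cR)}\int r_g\,d\pi\le\int\min(r_{g_0},r_{g_1})\,d\pi . \]
\end{lemma}

\begin{proof}[\normalfont\bfseries Proof]
The set $H:=\{r_{g_1}<r_{g_0}\}$ belongs to $\cT$. Let $w\in G(\cR)$ be an $\eps$-posterior of $H$ and put $g:=wg_1+(1-w)g_0$. The functions $u_i:=(f-g_i)^2$ are tests, and convexity gives $(f-g)^2\le wu_1+(1-w)u_0$. Using (\ref{eq-post}) twice, we get
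\begin{align*}
\int r_g\,d\pi&\le\mu(wu_1)+\mu(u_0)-\mu(wu_0)\\
&\le\mu_H(u_1)+\mu(u_0)-\mu_H(u_0)+2\eps=\int\min(r_{g_0},r_{g_1})\,d\pi+2\eps. \qedhere
\end{align*}
\end{proof}

\begin{lemma}\label{lem-sep}
Let $f$ be a test and $\emptyset\neq\Theta'\subseteq\Theta$. Let $L$ be a linear space of bounded functions on $\Theta'$ containing the constants and the restrictions of all $r_g$, $g\in G(\cR)$. Let $\rho\in L$ and suppose that
\[ \inf_{g\in G(\cR)}\Lambda(r_g)\le\Lambda(\rho) \]
for every positive linear functional $\Lambda$ on $L$ with $\Lambda(1)=1$. Then for every $\eps>0$ there is $g\in G(\cR)$ with $r_g\le\rho+\eps$ on $\Theta'$.
\end{lemma}

\begin{proof}[\normalfont\bfseries Proof]
Give $L$ the supremum norm. The set $U:=\{h\in L\,|\,\sup h<\eps\}$ is open and convex. Let $V$ be the convex hull of $\{r_g-\rho\,|\,g\in G(\cR)\}$.

Suppose that $U\cap V=\emptyset$. The Hahn--Banach theorem gives a non-zero linear functional $\Lambda$ with $\Lambda(h)\le\Lambda(h')$ for $h\in U$ and $h'\in V$. If $h\ge0$, then $-th\in U$ for all $t>0$, so $\Lambda(h)\ge0$. Hence $\Lambda$ is positive, $\Lambda(1)>0$, and we may assume $\Lambda(1)=1$. Since $U$ contains all constants below $\eps$, we obtain $\Lambda(r_g)\ge\Lambda(\rho)+\eps$ for all $g\in G(\cR)$. This contradicts the hypothesis.

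Thus some finite convex combination $\sum_i\lambda_i(r_{g_i}-\rho)$ lies in $U$. By convexity of the square, $g:=\sum_i\lambda_ig_i$ has the required property.
\end{proof}

\section{Common Conditional Expectations}\label{sec-mart}

In this section we show that directedness produces common conditional expectations. We write $\|\cdot\|_\theta$ for the norm of $L^2(P_\theta)$. The first step is that a single predictor can compete, for all $\theta$ at once, with the best predictor on a finite field.

\begin{lemma}\label{lem-finite}
Let $f$ be $\cR$-directed on $\Theta'$, let $\cF\subseteq\cR$ be a finite field and let $\eps>0$. Then there is $g\in G(\cR)$ with
\[ \|f-g\|_\theta^2\le\|f-E_\theta(f\,|\,\cF)\|_\theta^2+\eps\quad\mbox{for all }\theta\in\Theta'. \]
\end{lemma}

\begin{proof}[\normalfont\bfseries Proof]
Choose an integer $N\ge4/\eps$ and let $G_0$ be the finite set of $\cF$-tests with values in $\{0,1/N,\ldots,1\}$. Applying directedness finitely many times, we find $g\in G(\cR)$ with $r_g\le\min_{h\in G_0}r_h+\eps/2$ on $\Theta'$. For given $\theta$, some $\cF$-test $M$ is a version of $E_\theta(f\,|\,\cF)$, and some $h\in G_0$ satisfies $|h-M|\le1/N$. Then $r_h(\theta)\le r_M(\theta)+2/N$, and the claim follows.
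\end{proof}

\begin{prop}\label{prop-mart}
Let $\cR\subseteq\cA$ be a field and let $\Theta_1\subseteq\Theta_2\subseteq\cdots$ be non-empty sets with union $\Theta$. Let $f_1,f_2,\ldots$ be tests, each of which is $\cR$-directed on every $\Theta_n$, and let $B_1,B_2,\ldots\in\cR$. Then there is a countably generated subfield $\cC\subseteq\sigma(\cR)$ containing all $B_n$ such that every $f_i$ has a common conditional expectation given $\cC$.
\end{prop}

\begin{proof}[\normalfont\bfseries Proof]
We define finite fields $\cF_1\subseteq\cF_2\subseteq\cdots$ inside $\cR$, starting from $\cF_1:=\{\emptyset,X\}$. Given $\cF_n$, use Lemma \ref{lem-finite} to choose $g_{1,n},\ldots,g_{n,n}\in G(\cR)$ with
\begin{equation}\label{eq-choice}
\|f_i-g_{i,n}\|_\theta^2\le\|f_i-E_\theta(f_i\,|\,\cF_n)\|_\theta^2+2^{-n}\quad\mbox{for }i\le n\mbox{ and }\theta\in\Theta_n .
\end{equation}
Let $\cF_{n+1}$ be generated by $\cF_n$, the set $B_n$ and the functions $g_{1,n},\ldots,g_{n,n}$. Put $\cC:=\sigma(\bigcup_n\cF_n)$ and $k_i:=\limsup_n g_{i,n}$. The function $k_i$ is $\cC$-measurable and does not depend on $\theta$.

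Fix $i$ and $\theta$, and choose $n_0\ge i$ with $\theta\in\Theta_{n_0}$. Put
\[ M_n:=E_\theta(f_i\,|\,\cF_n),\qquad a_n:=\|f_i-M_n\|_\theta^2\in[0,1]. \]
Let $n\ge n_0$. Since $g_{i,n}$ is $\cF_{n+1}$-measurable, $M_{n+1}-g_{i,n}$ is orthogonal to $f_i-M_{n+1}$ in $L^2(P_\theta)$. Together with (\ref{eq-choice}) this gives
\[ a_{n+1}+\|M_{n+1}-g_{i,n}\|_\theta^2=\|f_i-g_{i,n}\|_\theta^2\le a_n+2^{-n}. \]
Summing over $n$, we obtain
\[ E_\theta\sum_{n\ge n_0}(M_{n+1}-g_{i,n})^2\le\sum_{n\ge n_0}(a_n-a_{n+1}+2^{-n})\le2 . \]
Therefore $M_{n+1}-g_{i,n}\to0$ holds $P_\theta$-almost surely. By the martingale convergence theorem, $M_{n+1}\to E_\theta(f_i\,|\,\cC)$ holds $P_\theta$-almost surely as well. Hence $k_i$ is a version of $E_\theta(f_i\,|\,\cC)$.
\end{proof}

Convergence in probability under each $P_\theta$ would not have sufficed, since an almost surely convergent subsequence might depend on $\theta$. The telescoping sum removes the need to pass to a subsequence.

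\section{Test Sufficiency}\label{sec-test}

We first construct approximate posteriors from tests. The level sets of the posterior are nearly optimal Bayes tests, as in the proofs of the Radon--Nikod\'ym theorem via Hahn decompositions and of Bochner's finitely additive version of it \cite{bochner}.

\begin{lemma}\label{lem-bd}
In Theorem \ref{general}, statement b) implies statement d).
\end{lemma}

\begin{proof}[\normalfont\bfseries Proof]
Fix a prior $\pi$ and $H\in\cT$. For $t\in[0,1]$ put
\[ \nu_t(u):=\mu_H(u)-t\mu(u)=(1-t)\int_HE_\theta u\,d\pi-t\int_{H^c}E_\theta u\,d\pi , \]
and let $s_t$ be the supremum of $\nu_t$ over all tests. We have $|\nu_t(u)|\le\sup|u|$. Every test $u$ is the uniform limit of the averages $N^{-1}\sum_{i=1}^N1_{\{u\ge i/N\}}$. Hence, for any subfield, the supremum of $\nu_t$ over its tests equals the supremum over the indicators of its sets. By b), for $A\in\cA$ and $\eps>0$ there is a $\cB$-test $\psi$ with $\nu_t(\psi)\ge\nu_t(1_A)-\eps$. It follows that
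\[ s_t=\sup_{B\in\cB}\nu_t(1_B). \]

Let $m\in\N$ and $\eta:=m^{-2}$. For $j=0,\ldots,m$ choose $B_j\in\cB$ with $\nu_{j/m}(1_{B_j})\ge s_{j/m}-\eta$. Since $\nu_0$ and $-\nu_1$ are positive functionals, we may take $B_0=X$ and $B_m=\emptyset$. If a test $u$ vanishes on $B_j$, then $1_{B_j}+u$ is a test. If it vanishes outside $B_j$, then $1_{B_j}-u$ is a test. Consequently
\begin{equation}\label{eq-hahn}
\nu_{j/m}(u)\le\eta\ \mbox{ if }u=0\mbox{ on }B_j,\qquad \nu_{j/m}(u)\ge-\eta\ \mbox{ if }u=0\mbox{ on }B_j^c .
\end{equation}
The sets $C_j:=(B_0\cap\cdots\cap B_{j-1})\setminus B_j$, $j=1,\ldots,m$, form a partition of $X$. Define the $\cB$-test $w:=\sum_{j=1}^m\frac jm1_{C_j}$. For any test $u$ we have
\[ \mu_H(u)-\mu(wu)=\sum_{j=1}^m\nu_{j/m}(u1_{C_j}). \]
Since $C_j\subseteq B_{j-1}\setminus B_j$, the inequalities (\ref{eq-hahn}) yield
\[ \eta\ge\nu_{j/m}(u1_{C_j})=\nu_{(j-1)/m}(u1_{C_j})-\frac1m\mu(u1_{C_j})\ge-\eta-\frac1m\mu(1_{C_j}). \]
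Summation gives $|\mu_H(u)-\mu(wu)|\le m\eta+1/m=2/m$. As $m$ was arbitrary, d) follows.
\end{proof}

\begin{lemma}\label{lem-cd}
In Theorem \ref{general}, statement c) implies statement d).
\end{lemma}

\begin{proof}[\normalfont\bfseries Proof]
Fix a prior $\pi$, a set $H\in\cT$ and $\eps>0$. For bounded measurable $u$ put
\[ J(u):=\int E_\theta\big(u-1_H(\theta)\big)^2\,d\pi(\theta)=\mu(u^2)-2\mu_H(u)+\pi(H). \]
Truncation to $[0,1]$ does not increase $J$, so there is a test $\varphi$ with $J(\varphi)\le\inf J+\eps^2$. Take $v$ as in c) and let $w$ be its truncation to $[0,1]$. For $c\in\{0,1\}$ and all $\theta$,
\[ E_\theta(w-c)^2\le E_\theta(v-c)^2\le E_\theta(\varphi-c)^2 . \]
Hence $J(w)\le\inf J+\eps^2$. Given a test $u$, put $a:=\mu_H(u)-\mu(wu)$. Then
\[ \inf J\le J(w+au)=J(w)-2a^2+a^2\mu(u^2)\le J(w)-a^2, \]
so $|a|\le\eps$. Thus the $\cB$-test $w$ is an $\eps$-posterior of $H$.
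\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{general}]
Clearly a) implies b). Statement f) with $D=\{0,1\}$ is a). Statement e) with $\cA_0=\sigma(\varphi)$ implies c): take for $v$ a common conditional expectation of $\varphi$ given $\cC$. In view of Lemmas \ref{lem-bd} and \ref{lem-cd}, it remains to prove that d) implies e) and that e) implies f).

Assume d). Every $\cB$-test is a uniform limit of elements of $G(\cB)$, so every prior satisfies the hypothesis of Lemma \ref{lem-mix} with $\cR=\cB$. Let $L$ be the space of all bounded functions on $\Theta$. Every positive linear functional $\Lambda$ on $L$ with $\Lambda(1)=1$ is the integral with respect to the prior $H\mapsto\Lambda(1_H)$ on $\mathcal P(\Theta)$. Hence Lemma \ref{lem-mix} and Lemma \ref{lem-sep}, with $\rho=\min(r_{g_0},r_{g_1})$, show that every test is $\cB$-directed on $\Theta$. Now apply Proposition \ref{prop-mart} with $\cR=\cB$ and $\Theta_n=\Theta$. Let the $B_n$ generate $\cB_0$, and let the $f_i$ be the indicators of a countable field generating $\cA_0$. By Lemma \ref{lem-mono}, the resulting subfield $\cC$ is sufficient for $\cA_0$. This proves e).

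Assume e) and let $\kappa$ be as in f). We may suppose that $D$ is a Borel subset of $[0,1]$, and we regard $\kappa$ as a kernel into $\R$. The functions $\kappa(\cdot,(-\infty,q])$, $q\in\Q$, generate a countably generated subfield $\cA_0$. By e) they have common conditional expectations $F_q$ given some subfield $\cC\subseteq\cB$. Let $X_0\in\cC$ be the set of all $x$ for which $q\mapsto F_q(x)$ is non-decreasing and right-continuous on $\Q$, equals $0$ for $q<0$ and equals $1$ for $q\ge1$. Then $P_\theta(X_0)=1$ for every $\theta$.

Fix $d_0\in D$. For $x\in X_0$ let $\kappa'(x,\cdot)$ be the probability measure with distribution function $F_q(x)$ at rational $q$, and put $\kappa'(x,\cdot):=\delta_{d_0}$ otherwise. This is a $\cC$-measurable kernel into $\R$. The identity $E_\theta\,\kappa'(\cdot,U)=E_\theta\,\kappa(\cdot,U)$ holds for rational half-lines and hence for all Borel sets $U$. In particular, $\{x\,|\,\kappa'(x,D)<1\}\in\cC$ is null for every $P_\theta$. Redefining $\kappa'$ as $\delta_{d_0}$ on this set, we obtain f).
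\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{main} and Corollary \ref{cor-fa}]
Let $\cB$ be countably generated and satisfy any of the statements of Theorem \ref{general}. Given $A\in\cA$, apply e) with $\cA_0=\sigma(\{A\})$ and $\cB_0=\cB$. Then $\cC=\cB$, so $1_A$ has a common conditional expectation given $\cB$. Hence $\cB$ is sufficient. Conversely, a sufficient subfield satisfies a) by Lemma \ref{lem-mono}, and therefore d).
\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{contain}]
If $\cB$ is test sufficient, apply Theorem \ref{general} e) with $\cA_0=\cA$. Conversely, a subfield containing a sufficient subfield is test sufficient.
\end{proof}

\section{Bayes Sufficiency on $\sigma$-Compact Parameter Spaces}\label{sec-bayes}

On a compact parameter set, Lemma \ref{lem-sep} can be applied to the space of continuous functions, and then only countably additive priors occur. This requires the risks of all simple predictors to be continuous in $\theta$. We arrange that by encoding the value of the statistic in a sequence of coin tosses.

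\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{compact}]
Weak continuity and the monotone class theorem show that $\theta\mapsto P_\theta(A)$ is Borel for every $A\in\cA$. So every Borel probability on $\Theta$ is a prior. If $T$ is sufficient, then it is Bayes sufficient for these priors by Theorem \ref{general}.

Conversely, let $T$ be Bayes sufficient for all countably additive Borel priors. Embedding $Y$ into the Hilbert cube changes neither $\sigma(T)$ nor the continuity assumption, so let $Y=[0,1]^{\N}$. Put $Z:=\{0,1\}^{\N\times\N}$. For $y\in Y$ let $K(y,\cdot)$ be the product measure on $Z$ under which $z_{ij}=1$ has probability $y_i$. Define the Borel map $S:Z\to Y$ by
\[ S(z)_i:=\limsup_{n\to\infty}\frac1n\sum_{j=1}^nz_{ij}. \]
On $X\times Z$ consider the experiment $\tilde P_\theta(dx,dz):=P_\theta(dx)\,K(T(x),dz)$. Quantities belonging to it carry a tilde. By the strong law of large numbers,
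\begin{equation}\label{eq-code} S(z)=T(x)\quad\tilde P_\theta\mbox{-almost surely, for every }\theta. \end{equation}
Let $\cR$ be the countable field of all sets $X\times C$, where $C\subseteq Z$ depends on finitely many coordinates.

Let $\pi$ be a countably additive Borel prior and let $H\subseteq\Theta$ be Borel. By Lemma \ref{lem-ca} there is a Borel function $w_0:Y\to[0,1]$ with $\mu_H(u)=\mu(w_0(T)u)$ for all tests $u$ on $X$. For a test $\tilde u$ on $X\times Z$, apply this to $u(x):=\int\tilde u(x,z)\,K(T(x),dz)$. With (\ref{eq-code}) we get
\[ \tilde\mu_H(\tilde u)=\mu_H(u)=\mu(w_0(T)u)=\tilde\mu(w_0(T)\tilde u)=\tilde\mu(w_0(S)\tilde u). \]
Since $\tilde\mu$ is countably additive and $w_0(S)$ is $\sigma(\cR)$-measurable, $w_0(S)$ is a limit in $L^1(\tilde\mu)$ of elements of $G(\cR)$. Thus $\pi$ satisfies the hypothesis of Lemma \ref{lem-mix} in the enlarged experiment.

Fix a continuous function $f:X\to[0,1]$ and regard it as a test on $X\times Z$. For $g\in G(\cR)$ we have
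\[ \tilde r_g(\theta)=\int\Phi_g(x,T(x))\,P_\theta(dx),\qquad\Phi_g(x,y):=\int(f(x)-g(z))^2\,K(y,dz). \]
The function $\Phi_g$ is a polynomial in $f(x)$ and finitely many coordinates of $y$. It is bounded and continuous, so $\tilde r_g$ is continuous.

Write $\Theta$ as an increasing union of non-empty compact sets $\Theta_n$. By the Riesz representation theorem, every normalised positive linear functional on $C(\Theta_n)$ is given by a countably additive Borel prior concentrated on $\Theta_n$. Lemma \ref{lem-mix} and Lemma \ref{lem-sep}, with $L=C(\Theta_n)$, now show that $f$ is $\cR$-directed on $\Theta_n$. Apply Proposition \ref{prop-mart} with all $f_i$ equal to $f$ and with $(B_n)$ enumerating $\cR$. It yields a Borel function $k:Z\to[0,1]$ that is a version of $\tilde E_\theta(f\,|\,\sigma(\cR))$ for all $\theta$.

Put $k'(y):=\int k(z)\,K(y,dz)$. For Borel $U\subseteq Y$ and all $\theta$, two applications of (\ref{eq-code}) give
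\begin{align*}
E_\theta\big(f\,1_U(T)\big)&=\tilde E_\theta\big(f\,1_U(S)\big)=\tilde E_\theta\big(k\,1_U(S)\big)\\
&=\tilde E_\theta\big(k\,1_U(T)\big)=E_\theta\big(k'(T)\,1_U(T)\big).
\end{align*}
Hence $k'(T)$ is a common conditional expectation of $f$ given $\sigma(T)$. By Lemma \ref{lem-mono}, the same conclusion holds for all bounded continuous functions, and then for all bounded Borel functions on $X$. So $T$ is sufficient.
\end{proof}

Theorem \ref{compact} fails for Polish parameter spaces. In the example of \cite{BR}, the spaces $X$, $Y$ and $\Theta$ are standard Borel, and $T$ and $\theta\mapsto P_\theta$ are Borel maps. A Borel map from a Polish space to a second countable space becomes continuous in a finer Polish topology with the same Borel sets \cite[Theorem 13.11]{kechris}. Applying this first to $T$ and then to $\theta\mapsto P_\theta$, we obtain a continuous statistic of a weakly continuous family that is Bayes sufficient for all countably additive Borel priors but not sufficient.

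\bigskip
\noindent{\bf Discussion of Examples \ref{ex1} and \ref{ex2}.}

\smallskip
\noindent In Example \ref{ex1}, the symmetric Borel sets form a sufficient subfield contained in $\cB$. Suppose that $k$ is a common conditional expectation of $1_{(0,\infty)}$ given $\cB$, and let $\theta>0$. If $\theta\in S$, then $\{\theta\}\in\cB$, which forces $k(\theta)=1$. If $\theta\notin S$, then no set in $\cB$ separates $\theta$ from $-\theta$, which forces $k(\theta)=1/2$. Hence $S\cap(0,\infty)$ is Borel, and so is $S$. This is a contradiction.

In Example \ref{ex2}, every set in $\cA$ differs from one of $\emptyset$, $A$, $A^c$, $X$ by a countable set. So for a test $\varphi$ there are a countable $I_0\subseteq I$ and constants $\alpha,\beta$ such that, outside $N:=I_0\times\{1,2,3\}$, we have $\varphi=\alpha$ on $A$ and $\varphi=\beta$ on $A^c$. The $\cB$-test equal to $\varphi$ on $N$ and to $(\alpha+\beta)/2$ elsewhere has the same power function as $\varphi$. Thus $\cB$ is test sufficient.

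Suppose that $\cC\subseteq\cB$ is sufficient and let $k$ be a common conditional expectation of $1_A$ given $\cC$. Fix $i\in I$ and let the $\cC$-test $l$ be a common conditional expectation of $1_{\{(i,2)\}}$. Taking expectations under $P_{i,3}$ gives $l(i,1)=0$, and taking them under $P_{i,2}$ then gives $l(i,2)=1$. So $\cC$ separates the two points that carry $P_{i,2}$, which forces $k(i,1)=1$ and $k(i,2)=0$. Since $I$ is uncountable, $k$ is not $\cB$-measurable. This is again a contradiction.

\end{document}
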